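\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Lines}{\mathsf{Lines}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\LMod}{\mathsf{LMod}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\poly}[1]{\mathsf{Poly}^{\leq #1}}
\newcommand{\exc}[1]{\mathsf{Exc}^{\leq #1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
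\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\nat}{\mathsf{nat}}
\DeclareMathOperator{\map}{\mathsf{map}}
\DeclareMathOperator*{\colim}{\mathsf{colim}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{xxthm}{Theorem}
\theoremstyle{definition}
\newtheorem{xxq}{Question}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Koszul duality and a splitting principle for stable Weiss towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every functor from complex inner product spaces to spectra is a natural retract of a homotopy functor of $U(1)$-spaces evaluated on unit spheres, and that its Weiss tower is a retract of the resulting Goodwillie tower. No prime is inverted, and no finiteness or convergence is assumed. It follows that stable polynomial functors in unitary calculus are classified by excisive functors together with an action of a monad in the homotopy category, with no higher coherences. The main step is a splitting principle for unitary functors, which we deduce from Koszul duality. Its orthogonal analogue holds over a ring spectrum exactly when $2=0$. For functors to spaces the retraction can fail, but away from $n!$ we embed the reduced $n$-polynomial functors fully faithfully into Goodwillie calculus.
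\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Background}
Goodwillie calculus \cite{Goo92,Goo03} and Weiss calculus \cite{Wei95,Tag22} each approximate a functor by a tower of polynomial functors. The first applies to homotopy functors. The second applies to functors of inner product spaces, such as Stiefel manifolds, classifying spaces and spaces of embeddings. Evaluation on spheres turns a functor of the first kind into one of the second. Barnes and Eldred \cite{BE16} showed that for analytic functors it carries the Goodwillie tower to the Weiss tower, and Anel, Biedermann, Finster and Joyal \cite{ABFJ26} have since placed both towers in one topos-theoretic framework.

This leaves open how much of Weiss calculus is reached in this way. One would expect rather little. A functor of $V$ may use the linear structure of $V$, while a homotopy functor sees only the homotopy type of its sphere. Accordingly, Weiss derivatives carry actions of orthogonal or unitary groups in place of symmetric groups. Malin and Taggart \cite{MT24} classified Weiss towers of spectrum-valued functors by homotopy coherent coalgebras, in which the layers are attached to each other through Tate spectra of these Lie groups. They name the interaction of the two calculi as a subject for further study \cite[\S1.3]{MT24}.

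In this paper we show that, up to retracts, all of stable unitary calculus is reached, provided that the sphere remembers its circle action.

\subsection{Main results}
Let $\Vect_\C$ be the $\infty$-category of finite-dimensional complex inner product spaces and linear isometries, and let $\Top^{BU(1)}$ be the $\infty$-category of unbased spaces with an action of $U(1)$. The unit sphere is a functor $S\colon\Vect_\C\to\Top^{BU(1)}$.

\subsection*{Weiss towers from Goodwillie towers}

\begin{xxthm}[Theorem~\ref{thm:main}]\label{A}
For every functor $F\colon\Vect_\C\to\Spec$ there are a finitary functor $\Gamma F\colon\Top^{BU(1)}\to\Spec$ and a retraction
\[
F(V)\longrightarrow \Gamma F(S(V))\longrightarrow F(V),
\]
natural in $F$ and $V$. It exhibits the Weiss tower of $F$ as a retract of the Goodwillie tower of $\Gamma F$ evaluated on spheres. If $F$ is $n$-polynomial, then $\Gamma F$ is $n$-excisive.
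\end{xxthm}

The functor $\Gamma F$ is given by an explicit coend. Since the retraction is natural, it leads to a second classification of stable polynomial functors. Relative to Goodwillie calculus, all the required data live in the homotopy category.

\begin{xxthm}[Theorem~\ref{thm:classification}]\label{B}
Let $\rho$ denote evaluation on spheres, from finitary $n$-excisive functors to $n$-polynomial functors, and let $\kappa$ be its right adjoint. There is an equivalence of ordinary categories
\[
\Ho\,\poly{n}(\Vect_\C,\Spec)\simeq \Mod_{\kappa\rho}\big(\Ho\,\exc{n}(\Top^{BU(1)},\Spec)\big).
\]
\end{xxthm}

\subsection*{The splitting principle}
Let $\K$ be $\R$ or $\C$. Let $\Lines$ be the category of finite families of $\K$-lines and injections between them, and let $\iota\colon\Lines\to\Vect_\K$ be the direct sum. Restriction along $\iota$ retains only the action of monomial matrices.

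\begin{xxthm}[Theorem~\ref{thm:splitting} and Proposition~\ref{prop:necessary}]\label{C}
Let $R$ be a commutative ring spectrum. The counit $\iota_!\iota^\ast F\to F$ has a section, natural in $F\colon\Vect_\K\to\Mod_R$, if and only if $\K=\C$ or $2=0$ in $\pi_0R$.
\end{xxthm}

In particular, Theorems~\ref{A} and~\ref{B} also hold in orthogonal calculus with mod $2$ coefficients.

\subsection*{The algebraic input}
Unitary functors are the modules over a commutative algebra $A$ in unitary sequences, whose $n$-th term is the sphere spectrum. The free commutative algebra $C$ on the first term of $A$ has $n$-th term $\Sigma^\infty_+U(n)/(U(1)\wr\Sigma_n)$.

\begin{xxthm}[Theorem~\ref{thm:section}]\label{D}
The canonical map $C\to A$ has a section as a map of $E_1$-algebras in unitary sequences.
\end{xxthm}

The section comes from Koszul duality, which reverses arrows. Applied to $C\to A$ it gives $K(A)\to K(C)$, and we show that both algebras are their own Koszul duals.

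\subsection*{Functors to spaces}
Theorem~\ref{A} is false for orthogonal functors to spectra, and it is false for unitary functors to spaces (Proposition~\ref{prop:counter}). Unstably, a stronger statement holds once small primes are inverted. Let $\mathcal{A}$ be the $\infty$-category of $U(1)$-spectra obtained from $\Sph$ by attaching finitely many free cells, with maps under $\Sph$.

\begin{xxthm}[Theorem~\ref{thm:tame}]\label{E}
Consider the $n$-polynomial functors $F\colon\Vect_\C\to\Top_\ast$ such that $F(\C^\infty)\simeq\ast$ and $n!$ acts invertibly on the derivatives of $F$. Each extends along $V\mapsto\Sigma^\infty S^V$ to an $n$-excisive functor $\mathcal{A}\to\Top_\ast$, and the extension is a fully faithful functor of $F$.
\end{xxthm}

\subsection{Similarities and differences with the Segal--Becker splitting}
For a single homogeneous functor, the retraction of Theorem~\ref{A} is classical. The manifold $U(n)/(U(1)\wr\Sigma_n)$ has Euler characteristic one, so the Becker--Gottlieb transfer \cite{BG75} makes every Borel $U(n)$-spectrum a retract of an induced one. This is the mechanism of Becker's proof \cite{Bec74} of Segal's splitting of $Q\C P^\infty\to BU$ \cite{Seg73}. The content of Theorem~\ref{C} is that such retractions can be made coherently compatible with all linear isometries. This is not formal: over the quaternions the Euler characteristics are again one, but the splitting principle fails (Remark~\ref{rem:quaternion}).

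The closest earlier results concern multiplicative splittings. Segal's splitting can be chosen to be a loop map by means of Miller's splitting \cite{Mil85}; see Crabb \cite{Cra87}, and Schwede \cite{Sch26} for a global equivariant version. Building on Arone \cite{Aro01}, Hahn and Yuan \cite{HY19} used Weiss calculus to show that the stable splittings of $\Omega SU(n)$ and $BU$ are $A_\infty$. Theorem~\ref{D} is a statement of the same kind, parametrized over $\coprod_n BU(n)$.

The form of Koszul duality that we use is that of \cite{MT24}, as is the treatment of the functors $S^{n(-)}$ as characters, an idea credited there to Behrens. The equivalence $K(A)\simeq A$ is a unitary relative of the self-duality that Arone conjectured in \cite[\S1.4]{MT24}. We do not address that conjecture, or the others in \cite{MT24}.

\subsection{Future work}
The counterexample in orthogonal calculus is detected by a Pontryagin class. This suggests allowing planes as well as lines.

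\begin{xxq}
Does Theorem~\ref{C} hold for $\K=\R$ and $R=\Sph[1/2]$ if $\Lines$ is replaced by the category of finite families of Euclidean spaces of dimension one or two?
\end{xxq}

\subsection{Notation}
\begin{itemize}
\item We write $\Vect=\Vect_\K$. The isometry group of $\K^n$ is $\G_n$, with Lie algebra $\fg_n$. We put $\T=\G_1$ and $\N_n=\T\wr\Sigma_n$.
\item The real vector space of self-adjoint operators on $V$ is $\fp(V)$, and $\fp_n=\fp(\K^n)$.
\item The closed manifold of unordered orthogonal decompositions of $V$ into lines is $\Dec(V)$. Thus $\Dec(\K^n)=\G_n/\N_n$.
\item Mapping spectra are written $\map$, or $\nat$ in functor categories, and $X^\vee=\map(X,\Sph)$.
\end{itemize}

\subsection{Conventions}
\begin{itemize}
\item We work with $\infty$-categories throughout. A functor is \emph{finitary} if it preserves filtered colimits.
\item $R$ is an $E_\infty$-ring, and smash products of $R$-modules are taken over $R$. The pair $(\K,R)$ is \emph{admissible} if $\K=\C$ or $2=0$ in $\pi_0R$.
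\end{itemize}

\section{Unitary and orthogonal sequences}

This section translates restriction along $\iota$ into algebra, and introduces the duality underlying our Koszul duals.

\subsection{Day convolution}
Let $\Vect^\simeq\simeq\coprod_nB\G_n$ be the maximal subgroupoid of $\Vect$. The category of \emph{sequences} is $\Seq_R=\Fun(\Vect^\simeq,\Mod_R)$, and we put $\Seq=\Seq_\Sph$. We call $X(n)=X(\K^n)$ the term of $X$ in degree $n$. Day convolution \cite[\S2.2.6]{Lur17} is a symmetric monoidal structure with
\[
(X\circledast Y)(n)=\bigvee_{a+b=n}(\G_n)_+\wedge_{\G_a\times\G_b}X(a)\wedge Y(b).
\]
Its unit $\one$ is $R$ in degree zero, and its algebras are the lax monoidal functors. If $Y$ is concentrated in degree one, the free commutative algebra on $Y$ is given by
\begin{equation}\label{eq:sym}
\Sym(Y)(V)\simeq\colim_{\{L_1,\dots,L_n\}\in\Dec(V)}Y(L_1)\wedge\dots\wedge Y(L_n).
\end{equation}

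We also use the levelwise product $(X\boxtimes Y)(V)=X(V)\wedge Y(V)$. It is postcomposition with a symmetric monoidal functor, so it is a lax symmetric monoidal functor $\Seq_R\times\Seq_R\to\Seq_R$ for Day convolution.

\begin{definition}
Let $A$ be the constant commutative algebra with value $R$; it is the unit for $\boxtimes$. Let $E$ be its part in degree one, let $C=\Sym(E)$, and let $\epsilon\colon C\to A$ be the map of commutative algebras extending $E\to A$. We write $A_R$ and $C_R$ when the ring matters.
\end{definition}

\subsection{Functors as modules}
An object of $\Lines$ is a finite family $\bL=(L_s)_{s\in I}$ of one-dimensional inner product spaces, and we write $|\bL|$ for the size of $I$. A morphism $\bL\to\bL'$ is an injection $f\colon I\to I'$ together with isometries $L_s\to L'_{f(s)}$. Disjoint union is a symmetric monoidal structure, and $\iota\bL=\bigoplus_sL_s$ is a symmetric monoidal functor. Let
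\[
q\colon\Lines^\simeq\simeq\textstyle\coprod_nB\N_n\longrightarrow\Vect^\simeq
\]
be its restriction to maximal subgroupoids. The fiber of $q$ over $V$ is $\Dec(V)$.

Left Kan extension $q_!$ is symmetric monoidal for Day convolution, and its right adjoint $q^\ast$ is lax symmetric monoidal. Since $\N_n/\T^n=\Sigma_n$, the constant algebra $q^\ast A$ is free on its part in degree one. Hence $q_!q^\ast A\simeq C$, and the counit is $\epsilon$.

\begin{lem}\label{lem:modules}
Restriction to maximal subgroupoids identifies $\Fun(\Vect,\Mod_R)$ with the category of $A$-modules and $\Fun(\Lines,\Mod_R)$ with the category of $q^\ast A$-modules. Under these identifications
\[
\iota^\ast F=q^\ast F\qquad\text{and}\qquad \iota_!M=A\circledast_Cq_!M.
\]
\end{lem}
\begin{proof}
Let $j\colon\Vect^\simeq\to\Vect$ be the inclusion. The unit for Day convolution on $\Vect$ is the constant functor $R$, because $0$ is initial. The lax monoidal functor $j^\ast$ therefore lifts to $A$-modules. Both $j^\ast$ and the forgetful functor on $A$-modules are conservative and preserve limits and colimits, so they are monadic. The comparison of monads $A\circledast X\to j^\ast j_!X$ is an equivalence, since at $V$ both sides are the colimit of $X(U)$ over the space of subspaces $U\subseteq V$. So the lift is an equivalence \cite[Corollary 4.7.3.16]{Lur17}.

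The same proof applies to $\Lines$, with subfamilies in place of subspaces. The formula for $\iota^\ast$ holds by construction, and the formula for $\iota_!$ follows by passing to left adjoints.
\end{proof}

\subsection{Levelwise duality}\label{ss:duality}
Take $R=\Sph$. Let $y_V\in\Seq$ be the sequence $W\mapsto\Sigma^\infty_+\Vect^\simeq(V,W)$. Inverting isomorphisms makes $V\mapsto y_V$ a covariant symmetric monoidal functor.

\begin{definition}
The \emph{dual} of a sequence $X$ is the sequence $DX(V)=\nat(X,y_V)$.
\end{definition}

Mapping spectra are lax symmetric monoidal, so the universal property of Day convolution makes $D\colon\Seq^{\mathsf{op}}\to\Seq$ lax symmetric monoidal. Atiyah duality identifies $\Sigma^\infty_+\G_n$ with the coinduced spectrum $\map((\G_n)_+,S^{\fg_n})$, compatibly with both actions of $\G_n$; see \cite{Kle01}. This gives a natural equivariant equivalence
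\begin{equation}\label{eq:dual}
DX(n)\simeq S^{\fg_n}\wedge X(n)^\vee .
\end{equation}
We call $X$ \emph{level-finite} if the underlying spectrum of each $X(n)$ is finite.

\begin{lem}\label{lem:strong}
If $X$ and $Y$ are level-finite, then $DX\circledast DY\to D(X\circledast Y)$ is an equivalence.
\end{lem}
\begin{proof}
We may assume that $X$ and $Y$ are concentrated in degrees $a$ and $b$. Put $\mathsf{H}=\G_a\times\G_b$ and $Z=X(a)\wedge Y(b)$. The external product
\[
\map_{\G_a}(X(a),\Sigma^\infty_+\G_a)\wedge\map_{\G_b}(Y(b),\Sigma^\infty_+\G_b)\longrightarrow\map_{\mathsf{H}}(Z,\Sigma^\infty_+\mathsf{H})
\]
is a suspension of $X(a)^\vee\wedge Y(b)^\vee\to Z^\vee$ by Atiyah duality, so it is an equivalence. The map in the statement then becomes the assembly map
\[
P_+\wedge_{\mathsf{H}}\map_{\mathsf{H}}(Z,\Sigma^\infty_+\mathsf{H})\longrightarrow\map_{\mathsf{H}}(Z,\Sigma^\infty_+P)
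\]
for the $\mathsf{H}$-space $P=\G_{a+b}$. Assembly is an equivalence for $P=\mathsf{H}$, and hence for every finite free $\mathsf{H}$-complex. The manifold $\G_{a+b}$ is such a complex.
\end{proof}

\section{Koszul duality and a multiplicative section}

Let $P$ be an augmented commutative algebra in $\Seq$. Its bar construction $BP=\one\circledast_P\one$ is its suspension in the pointed category of augmented commutative algebras. A suspension is a cogroup, and the coproduct in this category is $\circledast$. So $BP$ is naturally an $E_1$-coalgebra in $\Seq$. The \emph{Koszul dual} of $P$ is the $E_1$-algebra
\[
K(P)=D(BP),
\]
which is contravariant in $P$. Its value at $V$ is the spectrum of $P$-module maps between the trivial modules $\one$ and $y_V$. For $P=A$, these are mapping spectra in the Koszul dual category of \cite[\S4.1]{MT24}.

\subsection{The Koszul dual of the constant algebra}
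The following use of the spectral theorem goes back to Harris \cite{Har80}.

\begin{prop}\label{prop:barA}
There is an equivalence $BA(V)\simeq\Sigma^\infty S^{\fp(V)}$. Consequently, the underlying spectrum of $K(A)(n)$ is $\Sph$ if $\K=\C$, and $\Sph^{-n}$ if $\K=\R$.
\end{prop}
\begin{proof}
At $V$, the simplicial bar construction is the suspension spectrum of a pointed simplicial space. Apart from the base point, its $k$-simplices are the ordered orthogonal decompositions $V=V_1\oplus\dots\oplus V_k$, in which summands may be zero. An inner face adds two adjacent summands. An outer face deletes $V_1$ or $V_k$ if that summand is zero, and gives the base point otherwise. The degeneracies insert zeros, so they are inclusions of components and the geometric realization computes the colimit.

Send a decomposition with coordinates $0\le t_1\le\dots\le t_k\le1$ to the operator acting on $V_i$ by $t_i$. By the spectral theorem, this is a continuous bijection from the realization, which is compact, to
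\[
\{Q\in\fp(V): 0\le Q\le1\}\big/\{Q : 0\text{ or }1\text{ is an eigenvalue of }Q\}.
\]
This is a convex body modulo its boundary, so it is $S^{\fp(V)}$. The last statement follows from \eqref{eq:dual}, since $\dim\fg_n-\dim\fp_n$ is $0$ over $\C$ and $-n$ over $\R$.
\end{proof}

\subsection{The Koszul dual of a free algebra}
The dual of a symmetric algebra is normally a divided power algebra. In sequences the two agree, because the colimit in \eqref{eq:sym} is finite.

\begin{prop}\label{prop:free}
Let $X$ be a level-finite sequence concentrated in degree one. There is an equivalence of $E_1$-algebras $K(\Sym X)\simeq\Sym(D\Sigma X)$.
\end{prop}
\begin{proof}
Let $\mathcal{E}$ be the stable category of level-finite sequences concentrated in degree one. The functor $\Sym\colon(\mathcal{E},\oplus)\to(\Seq,\circledast)$ is symmetric monoidal. The diagonal of $Y\in\mathcal{E}$ thus makes $\Sym Y$ a commutative coalgebra and $D\Sym Y$ a commutative algebra. The part of the latter in degree one is $DY$, so we obtain a natural map of commutative algebras
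\[
\nu\colon\Sym(DY)\longrightarrow D\Sym(Y).
\]

As a functor to augmented commutative algebras, $\Sym$ is a left adjoint. Hence $B\Sym X\simeq\Sym\Sigma X$ as cogroups. Since $\oplus$ is the cartesian product of $\mathcal{E}$, the diagonal is the only $E_1$-coalgebra structure on $\Sigma X$ \cite[Proposition 2.4.3.9]{Lur17}. So $K(\Sym X)$ is the underlying $E_1$-algebra of $D\Sym(\Sigma X)$, and it remains to prove that $\nu$ is an equivalence.

This is clear in degree zero. Fix $n\geq1$, and regard both sides of $\nu$ in degree $n$ as functors $\mathcal{E}^{\mathsf{op}}\to\Spec$. The space $\Dec(\K^n)$ is a finite complex. By \eqref{eq:sym} and \eqref{eq:dual}, the source is a finite colimit, and the target a finite limit, of suspensions of the functor $Y\mapsto(Y(1)^\vee)^{\wedge n}$. Both are therefore $n$-homogeneous in the sense of Goodwillie. A map of $n$-homogeneous functors is an equivalence if it is one on $n$-th cross effects \cite[Theorem 6.1.4.7]{Lur17}.

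Let $Y=Y_1\oplus\dots\oplus Y_n$. The cross effects are the summands $DY_1\circledast\dots\circledast DY_n$ and $D(Y_1\circledast\dots\circledast Y_n)$. On the first summand, $\nu$ is by definition the lax monoidal structure map of $D$ followed by the dual of
\[
\Sym Y\longrightarrow(\Sym Y)^{\circledast n}\longrightarrow\Sym Y_1\circledast\dots\circledast\Sym Y_n\longrightarrow Y_1\circledast\dots\circledast Y_n .
\]
The first two maps are obtained by applying $\Sym$ to $Y\to Y^{\oplus n}\to Y_1\oplus\dots\oplus Y_n$, whose composite is the identity. So the displayed composite is the projection onto the multilinear summand. Thus the cross effect of $\nu$ is the lax monoidal structure map, which is an equivalence by Lemma~\ref{lem:strong}.
\end{proof}

\subsection{The section}

\begin{thm}\label{thm:section}
Let $(\K,R)$ be admissible. There is a map of $E_1$-algebras $s\colon A_R\to C_R$ in $\Seq_R$ with $\epsilon s\simeq\mathsf{Id}$.
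\end{thm}
\begin{proof}
We first construct a map of $E_1$-algebras $s'\colon A'\to C_R$ which is an equivalence in degree one, and for which the underlying $R$-module of every $A'(n)$ is $R$. Since $\epsilon$ is an equivalence in degrees at most one, so is the map
\[
K(\epsilon)\colon K(A)\longrightarrow K(C)\simeq\Sym(D\Sigma E)
\]
provided by Proposition~\ref{prop:free}. By \eqref{eq:dual}, $D\Sigma E$ is $S^{\fg_1-1}$ in degree one, with trivial action.

If $\K=\C$, then $D\Sigma E\simeq E$. We take $s'=R\wedge K(\epsilon)$ and apply Proposition~\ref{prop:barA}.

If $\K=\R$, let $\Theta(V)=\Sigma^\infty S^V$. This is a symmetric monoidal functor with invertible values, so $-\boxtimes\Theta$ is a symmetric monoidal autoequivalence of $\Seq$. It turns $K(\epsilon)$ into a map
\[
K(A)\boxtimes\Theta\longrightarrow\Sym(S^{\sigma-1}),
\]
where $\sigma$ is the sign representation. Each term of the source is $\Sph$ by Proposition~\ref{prop:barA}. As $2=0$ in $\pi_0R$, the Hopkins--Mahowald theorem gives a ring map $H\mathbb{F}_2\to R$; see \cite[\S4]{MNN15}. The tautological bundle over $BO(1)$ is therefore $R$-orientable, which means that $R\wedge S^{\sigma-1}\simeq R$ equivariantly. Smashing the displayed map with $R$ gives $s'$.

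Now let $\phi=\epsilon s'\colon A'\to A_R$. Since $\phi$ is multiplicative, the composite
\[
A'(1)^{\wedge n}\longrightarrow A'(n)\xrightarrow{\ \phi\ }A_R(n)
\]
agrees with the equivalence $A'(1)^{\wedge n}\to A_R(1)^{\wedge n}\to A_R(n)$. So in degree $n$ the map $\phi$ is a split surjection $R\to R$ of $R$-modules, and is thus an equivalence. Put $s=s'\phi^{-1}$.
\end{proof}

\section{The splitting principle}

We now pass from algebras to modules, and then show that admissibility is needed.

\subsection{Splitting the counit}

\begin{thm}\label{thm:splitting}
Let $(\K,R)$ be admissible. The counit $\iota_!\iota^\ast F\to F$ has a section which is natural in $F\in\Fun(\Vect,\Mod_R)$.
\end{thm}
\begin{proof}
For a monoidal category, let $\LMod$ denote the category of pairs $(P,M)$ of an $E_1$-algebra and a left module over it. Lax monoidal functors act on such pairs. In particular, the adjunction $q_!\dashv q^\ast$ and the product $\boxtimes$ lift to $\LMod$. The pair $(A,A)$ is the unit for $\boxtimes$, and $q^\ast$ commutes with $\boxtimes$.

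By Lemma~\ref{lem:modules}, a functor $F$ determines a pair $(A,F)$. We have $q_!q^\ast(A,A)=(C,C)$. The unit of the adjunction gives a map
\[
q^\ast(A,F)=q^\ast(A,A)\boxtimes q^\ast(A,F)\longrightarrow q^\ast(C,C)\boxtimes q^\ast(A,F),
\]
whose adjoint is a natural map of pairs
\[
\pi\colon q_!q^\ast(A,F)\longrightarrow(C,C)\boxtimes(A,F).
\]
At $V$, its two components are the identity maps of $\Dec(V)_+\wedge R$ and $\Dec(V)_+\wedge F(V)$, so $\pi$ is an equivalence. By the triangle identity, $\pi$ identifies the counit of $q_!\dashv q^\ast$ with $(\epsilon,\epsilon)\boxtimes(A,F)$. Theorem~\ref{thm:section} provides the section $(s,s)\boxtimes(A,F)$ of this map.

The counit of $q_!\dashv q^\ast$ factors through extension of scalars:
\[
(C,q_!q^\ast F)\longrightarrow(A,A\circledast_Cq_!q^\ast F)\longrightarrow(A,F).
\]
So the second map also has a natural section. By Lemma~\ref{lem:modules}, that map is the identity on $A$ and the counit $\iota_!\iota^\ast F\to F$ on modules. Its section therefore covers the identity of $A$, and is a map of $A$-modules.
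\end{proof}

\begin{cor}
Let $(\K,R)$ be admissible. A natural transformation of functors $\Vect\to\Mod_R$ is null if and only if its restriction to $\Lines$ is null. In particular, a layer of a Weiss tower splits off its stage if and only if it does so over $\Lines$.
\end{cor}
\begin{proof}
A map $f$ is a retract of $\iota_!\iota^\ast f$. For the second statement, take $f$ to be the connecting map.
\end{proof}

\subsection{The obstruction in degree two}

\begin{prop}\label{prop:necessary}
Let $\K=\R$. If $\iota_!\iota^\ast F\to F$ has a section for every $F\colon\Vect\to\Mod_R$, then $2=0$ in $\pi_0R$.
\end{prop}
\begin{proof}
Take $F=\one$, for which the counit is $A\circledast_C\one\to\one$. Applying $\one\circledast_A-$ shows that $R\wedge BC\to R\wedge BA$ has a section. By \eqref{eq:sym}, $BC(2)=\Sym(\Sigma E)(2)$ is the Thom spectrum of the rank two permutation bundle over $\Dec(\R^2)\cong\R P^1$, which is $\Sigma\R P^2$. By Proposition~\ref{prop:barA}, $BA(2)\simeq\Sph^3$. A stable map $\Sigma\R P^2\to\Sph^3$ is either null or the pinch map. In the first case a section forces $R=0$. In the second it forces the attaching map $2$ to vanish in $\pi_0R$.
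\end{proof}

\begin{rem}\label{rem:quaternion}
Over the quaternions, the same computation gives $BC(2)\simeq\Sigma\R P^5$ and $BA(2)\simeq\Sph^6$. The top cell of $\R P^5$ does not split off, since $Sq^2x^3=x^5$. So the splitting principle fails for spectrum-valued functors in quaternionic calculus. Over $\C$ one meets $\R P^3$, which is parallelizable.
\end{rem}

\section{Weiss calculus}

In this section we expand an arbitrary functor in terms of the homogeneous functors $S^{n(-)}$.

\subsection{The Weiss tower}
For $F\colon\Vect\to\Mod_R$, put
\[
\tau_nF(V)=\lim_{0\neq W\subseteq\K^{n+1}}F(V\oplus W),\qquad P_n^WF=\colim_k\tau_n^kF .
\]
The functor $F$ is \emph{$n$-polynomial} if $F\to\tau_nF$ is an equivalence. We write
\[
h_U(V)=R\wedge\Vect(U,V)_+\qquad\text{and}\qquad H_U(V)=R\wedge S^{U\otimes V},
\]
and abbreviate these to $h_n$ and $H_n$ when $U=\K^n$. Note that $H_U$ is covariant in $U$.

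\begin{definition}
The \emph{coefficients} of $F$ form the functor $\widehat F\colon\Vect^{\mathsf{op}}\to\Mod_R$ given by $\widehat F(U)=\nat(H_U,F)$.
\end{definition}

We use three results of Weiss \cite[\S\S4--6]{Wei95}, \cite{Wei98}, whose unitary versions are in \cite{Tag22}. They are stated there for spaces, and pass to spectra by applying the functors $\Omega^\infty\Sigma^k$.
\begin{enumerate}
\item[(W1)] There is a natural fiber sequence $\widehat F(\K^{n+1})\to F(0)\to\tau_nF(0)$.
\item[(W2)] An $n$-polynomial functor is $(n+1)$-polynomial.
\item[(W3)] The functor $H_k$ is $k$-polynomial, and $P^W_nH_k\simeq0$ for $n<k$.
\end{enumerate}

\subsection{The rank filtration}
An element of $U\otimes V$ is a linear map $U^\ast\to V$. Let $H_U^{\leq j}\subseteq H_U$ be given by the elements of rank at most $j$ and the point at infinity. This is a finite filtration by closed semialgebraic sets, natural in both variables.

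By polar decomposition, a map of rank $j$ is the same as a subspace $W\in\Gr_j(U^\ast)$, a positive definite operator on $W$ and an isometry $W\to V$. Hence
\begin{equation}\label{eq:rank}
H_U^{\leq j}/H_U^{\leq j-1}\simeq\colim_{W\in\Gr_j(U^\ast)}S^{\fp(W)}\wedge h_W .
\end{equation}
It follows that $H_k$ is compact. The top quotient of $H_k$ is a suspension of $h_k$, so by induction the $H_k$ generate $\Fun(\Vect,\Mod_R)$. Applying (W1) to $F(V\oplus-)$, we also see that $\tau_n$ and $P_n^W$ preserve colimits.

The mapping spectra in the next lemma are known \cite[Example 5.7]{Wei95}, \cite{ADL08}. We need the equivalence to be given by the canonical map, so we include a proof in the cases that we use.

\begin{lem}\label{lem:ff}
Let $(\K,R)$ be admissible. The canonical map $R\wedge\Vect(\K^k,\K^l)_+\to\nat(H_k,H_l)$ is an equivalence.
\end{lem}
\begin{proof}
If $k>l$, both sides vanish by (W1)--(W3). Let $k\leq l$. By \eqref{eq:rank}, the map is obtained by smashing $R$ with the corresponding map $\alpha$ over the sphere spectrum. We study $\alpha$.

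We first show that $\alpha$ is split injective. Consider the colimit-preserving functor $Q(F)=(\one\circledast_AF)(k)$. Since $h_W=A\circledast y_W$, we have $Q(h_W)=0$ for $\dim W<k$, while $h_W(k)\to Q(h_W)$ is an equivalence for $\dim W\geq k$. By \eqref{eq:rank},
\[
Q(H_U)\simeq(H_U/H_U^{\leq k-1})(\K^k),
\]
naturally in $U$. Thus $Q(H_l)$ is the suspension spectrum of the one-point compactification of the space of $l\times k$ matrices of rank $k$. The positive definite $k\times k$ matrices define a map $S^{\fp_k}\to Q(H_k)$. The composite
\[
\Sigma^\infty_+\Vect(\K^k,\K^l)\xrightarrow{\ \alpha\ }\nat(H_k,H_l)\longrightarrow\map(QH_k,QH_l)\longrightarrow\map(S^{\fp_k},QH_l)
\]
is adjoint to the map which multiplies an isometry by a positive definite matrix. That map is a homeomorphism by polar decomposition, so the composite is an equivalence.

Let $Z$ be the cofiber of $\alpha$. Let $p$ be any prime if $\K=\C$, and let $p=2$ if $\K=\R$. By \eqref{eq:rank}, $\nat(H_k,H_l)$ has a finite filtration whose quotients are the duals of Thom spectra over the Grassmannians $\Gr_j(\K^k)$. So it is a finite spectrum, and its mod $p$ homology has total dimension at most $\sum_j\binom kj=2^k$. This is also the total dimension of the mod $p$ homology of the Stiefel manifold $\Vect(\K^k,\K^l)$. Hence $Z/p\simeq0$.

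If $\K=\C$, it follows that $Z\simeq0$. If $\K=\R$, then $2$ acts on $R\wedge Z$ both invertibly and as zero, so $R\wedge Z\simeq0$.
\end{proof}

The following consequence is analogous to the Dwyer--Rezk description of polynomial functors from spaces to spectra; see \cite{AC16}.

\begin{prop}\label{prop:expansion}
Let $(\K,R)$ be admissible. For every $F\colon\Vect\to\Mod_R$, the evaluation map
\[
\int^{U\in\Vect}\widehat F(U)\wedge H_U\longrightarrow F
\]
is an equivalence. The $n$-polynomial functors form the localizing subcategory generated by $H_0,\dots,H_n$.
\end{prop}
\begin{proof}
The functor $\Phi(M)=\int^UM(U)\wedge H_U$ on $\Fun(\Vect^{\mathsf{op}},\Mod_R)$ is left adjoint to $F\mapsto\widehat F$. It sends the representable presheaves to the compact generators $H_U$, and it is an equivalence on mapping spectra between them by Lemma~\ref{lem:ff}. So $\Phi$ is an equivalence, which proves the first claim.

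If $F$ is $n$-polynomial, then $\widehat F$ vanishes above dimension $n$ by (W1) and (W2). The presheaves with this property are generated by those represented by $\K^0,\dots,\K^n$. The converse follows from (W2), (W3) and the fact that $\tau_n$ preserves colimits.
\end{proof}

We will also need Weiss's connectivity criterion \cite{Wei98}, in the following form.

\begin{lem}\label{lem:connectivity}
Let $Z\colon\Vect_\C\to\Spec$, and suppose that there is a constant $c$ such that each $Z(V)$ is $(2(n+1)\dim V-c)$-connective. Then $\nat(Z,F)\simeq0$ for every $n$-polynomial functor $F$.
\end{lem}
\begin{proof}
By (W1) and \eqref{eq:rank}, $\tau_nZ(V)$ has a finite filtration with quotients
\[
\Sigma\lim_{W\in\Gr_j(\C^{n+1})}S^{-\fp(W)}\wedge Z(V\oplus W),\qquad 1\leq j\leq n+1 .
\]
The Grassmannian has real dimension $2j(n+1-j)$, and $\dim\fp(W)=j^2$. So the $j$-th quotient is $(2(n+1)\dim V-c+j^2+1)$-connective. Thus $\tau_n$ lowers $c$, and $P_n^WZ\simeq0$. The equivalence $\nat(Z,F)\to\nat(Z,P_n^WF)$ factors through $\nat(P_n^WZ,P_n^WF)\simeq0$.
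\end{proof}

\section{Weiss towers and Goodwillie towers}

We now combine the splitting principle with the expansion of Proposition~\ref{prop:expansion}. We write $P_n$ for the $n$-excisive approximation at the terminal object. On functors to $\Mod_R$ it preserves colimits.

\subsection{The retraction}
For a $\T$-space $X$ and a line $L$, put $X_L=S(L)\times_\T X$, so that $S(V)_L=S(L\otimes V)$. Let $X^\diamond$ be the unreduced suspension of $X$, based at one cone point. The other cone point gives a map $S^0\to X^\diamond$, and $S(V)^\diamond=S^V$.

\begin{definition}
The \emph{monomial functor} of $\bL=(L_s)_{s\in I}$ is
\[
M_\bL\colon\Top^{B\T}\longrightarrow\Mod_R,\qquad M_\bL(X)=R\wedge\bigwedge_{s\in I}(X_{L_s})^\diamond .
\]
\end{definition}

The maps $S^0\to X^\diamond$ make $M_\bL$ a functor of $\bL\in\Lines$. Each $M_\bL$ is finitary. It is $|\bL|$-homogeneous, being the diagonal of a multilinear functor. Let $\rho\Psi=\Psi\circ S$ denote evaluation on unit spheres. The homeomorphisms $\bigwedge_sS^{L_s\otimes V}\cong S^{\iota\bL\otimes V}$ give an equivalence
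\begin{equation}\label{eq:monomial}
\rho M_\bL\simeq H_{\iota\bL},
\end{equation}
natural in $\bL$.

\begin{definition}
Let $U\mapsto(\iota_!M)_U$ be the left Kan extension of $\bL\mapsto M_\bL$ along $\iota$. For $F\colon\Vect\to\Mod_R$, define
\[
\Gamma F=\int^{U\in\Vect}\widehat F(U)\wedge(\iota_!M)_U\simeq\int^{\bL\in\Lines}\widehat F(\iota\bL)\wedge M_\bL .
\]
\end{definition}

\begin{thm}\label{thm:main}
Let $(\K,R)$ be admissible, and let $F\colon\Vect\to\Mod_R$ be any functor.
\begin{enumerate}
\item $F$ is a retract of $\rho\Gamma F$, naturally in $F$.
\item The tower $\{P_n^WF\}$ is a retract of the tower $\{\rho P_n\Gamma F\}$, naturally in $F$ and compatibly with (1).
\item $\Gamma F$ is finitary, and it is $n$-excisive if $F$ is $n$-polynomial.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\rho$ preserves colimits, \eqref{eq:monomial} gives
\[
\rho\Gamma F\simeq\int^U\widehat F(U)\wedge(\iota_!\iota^\ast H)_U,
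\]
where $\iota_!\iota^\ast$ is applied in the variable $U$. Apply Theorem~\ref{thm:splitting} to the functors $U\mapsto H_U(V)$. By naturality, $H$ is a retract of $\iota_!\iota^\ast H$ as a functor of both $U$ and $V$. Taking the coend with $\widehat F$ and using Proposition~\ref{prop:expansion} proves (1).

For (2), consider the maps of towers
\[
\rho P_n\Psi\longrightarrow P_n^W\rho P_n\Psi\longleftarrow P_n^W\rho\Psi .
\]
They are equivalences for $\Psi=M_\bL$ by (W3): all three terms are $H_{\iota\bL}$ if $|\bL|\leq n$, and all vanish otherwise. Each term preserves colimits in $\Psi$, so the maps are equivalences for $\Psi=\Gamma F$. Now apply $P_n^W$ to (1).

Finally, $\Gamma F$ is a colimit of finitary functors. The functor $\Gamma$ preserves colimits, and by Lemma~\ref{lem:ff} we have $\Gamma H_U\simeq(\iota_!M)_U$. This is a colimit of functors $M_\bL$ with $|\bL|\leq\dim U$. Hence (3) follows from Proposition~\ref{prop:expansion}.
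\end{proof}

For representable functors, the theorem says that equivariant maps of spheres can be stably linearized in a coherent way. One may compare Rattray's theorem \cite{Rat54} that an odd self-map of a sphere sends some orthonormal frame to an orthonormal frame.

\begin{cor}\label{cor:linearize}
For complex inner product spaces $U$ and $V$, the inclusion
\[
\Sigma^\infty_+\Vect_\C(U,V)\longrightarrow\Sigma^\infty_+\mathsf{Map}_{U(1)}(S(U),S(V))
\]
has a retraction which is natural in $U$ and $V$.
\end{cor}
\begin{proof}
Left Kan extension along $S$ is a left adjoint $\lambda$ of $\rho$. The natural map $F\to\rho\Gamma F$ factors through the unit $F\to\rho\lambda F$, which therefore has a natural retraction. For $F=h_U$ the unit is the displayed map.
\end{proof}

\subsection{Classification}
Let $\poly n$ be the category of $n$-polynomial functors $\Vect\to\Mod_R$, and let $\exc n$ be that of finitary $n$-excisive functors $\Top^{B\T}\to\Mod_R$.

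The stabilization of $\Top^{B\T}$ is the category of Borel $\T$-spectra. By Goodwillie's classification \cite{Goo03}, \cite[\S6.1.4]{Lur17}, every finitary $k$-homogeneous functor thus has the form
\[
X\longmapsto\big(\partial\wedge(X^\diamond)^{\wedge k}\big)_{h\N_k}
\]
for an $R$-module $\partial$ with an action of $\N_k$. So $\exc n$ is the localizing subcategory generated by the $M_\bL$ with $|\bL|\leq n$. By \eqref{eq:monomial}, $\rho$ restricts to a colimit-preserving functor $\exc n\to\poly n$. Let $\kappa$ be its right adjoint.

We use the following form of the monadicity theorem \cite{Che14}, \cite[Lemma 2.10]{BDS15}. Suppose that the counit of an adjunction between idempotent complete additive categories has a natural section. Then the associated monad is separable, and the comparison functor to its category of modules is an equivalence.

\begin{thm}\label{thm:classification}
Let $(\K,R)$ be admissible. The monad $\kappa\rho$ on $\Ho\,\exc n$ is separable, and $\kappa$ induces an equivalence
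\[
\Ho\,\poly n\simeq\Mod_{\kappa\rho}(\Ho\,\exc n).
\]
Likewise, $\iota^\ast$ identifies $\Ho\,\Fun(\Vect,\Mod_R)$ with the category of modules over the separable monad $\iota^\ast\iota_!$ on $\Ho\,\Fun(\Lines,\Mod_R)$.
\end{thm}
\begin{proof}
All four homotopy categories are triangulated and have countable sums, so they are idempotent complete. If $F\in\poly n$, then $\Gamma F\in\exc n$ by Theorem~\ref{thm:main}. The retraction $\rho\Gamma F\to F$ therefore factors naturally through the counit $\rho\kappa F\to F$, and so the counit has a natural section. The second statement follows in the same way from Theorem~\ref{thm:splitting}.
\end{proof}

\subsection{Two counterexamples}

\begin{prop}\label{prop:counter}
Neither of the following functors is a retract of $\rho\Psi$ for any functor $\Psi$ on $\Top^{B\T}$:
\begin{enumerate}
\item the spectrum-valued orthogonal functor $\Sigma^\infty_+\Vect_\R(\R^6,-)$;
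\item the space-valued unitary functor $\Vect_\C(\C^2,-)$.
\end{enumerate}
\end{prop}
\begin{proof}
By the Yoneda lemma, a map from $\Vect(U,-)$ to $\rho\Psi$ factors through $\mathsf{Map}_\T(S(U),S(-))$, and similarly for suspension spectra.

In case (1), the map $O(6)\to\mathsf{Map}_{O(1)}(S^5,S^5)$ would thus be injective on rational homology. Its target is the space of sections of an $S^5$-bundle over $\R P^5$. The third homotopy group of this space is built from the twisted cohomology groups $H^i(\R P^5;\pi_{i+3}S^5)$, all of which are finite. But a generator of $\pi_3SO(6)$ has nonzero rational Hurewicz image.

In case (2), the map $SU(3)\cong\Vect(\C^2,\C^3)\to\mathsf{Map}_{U(1)}(S^3,S^5)$ would be injective on homotopy groups. Its target fibers over $S^5$ with fiber $\Omega^2S^5$. Localize at $5$. Then $\pi_{17}S^5=\pi_{19}S^5=0$, while $SU(3)\simeq S^3\times S^5$ and $\pi_{17}S^3=\mathbb{Z}/5$ \cite{Ser53,Tod62}.
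\end{proof}

\subsection{Functors to spaces}
Let $\K=\C$. Let $\mathcal{A}$ be the category of maps $\Sph\to Y$ of Borel $\T$-spectra whose cofiber is built from finitely many free cells. It has finite colimits. Let $e\colon\Vect\to\mathcal{A}$ send $V$ to $\Sph\to\Sigma^\infty S^V$, and let $e_\ast$ denote right Kan extension along $e$.

\begin{definition}
The class of \emph{$n$-tame} functors $\Vect\to\Top_\ast$ is the smallest class that is closed under limits and contains $\Omega^\infty F$ for every $n$-polynomial functor $F\colon\Vect\to\Mod_{\Sph[1/n!]}$.
\end{definition}

If $F(\C^\infty)\simeq\ast$, then each stage of the Weiss tower of $F$ is the fiber of a map from the previous stage to an infinite loop functor which deloops the layer \cite[Theorem 7.3 and Corollary 8.3]{Wei95}, \cite{Tag22}. So the functors of Theorem~\ref{E} are $n$-tame.

\begin{thm}\label{thm:tame}
If $F$ is $n$-tame, then $e_\ast F$ is $n$-excisive and the counit $e^\ast e_\ast F\to F$ is an equivalence. In particular, $e_\ast$ is fully faithful on $n$-tame functors.
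\end{thm}
\begin{proof}
Both conclusions are preserved by limits, and $e_\ast$ commutes with $\Omega^\infty$. So it is enough to treat an $n$-polynomial functor $F$ with values in $\Sph[1/n!]$-modules. Put $m_Y(V)=\mathsf{Map}_{\mathcal{A}}(Y,eV)$, so that
\[
e_\ast F(Y)=\nat(\Sigma^\infty_+m_Y,F).
\]
Below, $c$ denotes various constants independent of $V$. It suffices to prove connectivity estimates for large $V$, since all the spectra involved are connective.

By induction on the cells of $Y$, the space $m_Y(V)$ is $(2\dim V-c)$-connected. A strongly cocartesian $(n+1)$-cube in $\mathcal{A}$ thus gives a strongly cartesian cube of spaces whose maps are $(2\dim V-c)$-connected. By the dual Blakers--Massey theorem \cite[Theorem 2.4]{Goo92}, this cube is $(2(n+1)\dim V-c)$-cocartesian. Applying Lemma~\ref{lem:connectivity} to its total cofiber shows that $e_\ast F$ is $n$-excisive.

The counit at $U$ is induced by $\Vect(U,V)\to m_{eU}(V)$. For large $V$ both spaces are simply connected. By Lemma~\ref{lem:connectivity}, it suffices to show that this map is $(2(n+1)\dim V-c)$-connected after inverting $n!$. We induct on $\dim U$. For $U=0$, both sides are contractible.

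For the inductive step, compare the fibers of restriction from $U\oplus\C$ to $U$, over an isometry $U\to V$ with orthogonal complement $W$. On the left the fiber is $S(W)$. The sphere $S^{U\oplus\C}$ is obtained from $S^U$ by attaching a cone on $S^U\wedge\T_+$. So the fiber on the right is the space of nonequivariant stable nullhomotopies of $S^U\to S^U\wedge S^W$, which is the space of paths from $0$ to $\infty$ in $\Omega^\infty\Sigma^\infty S^W$. The map of fibers sends $w$ to the meridian through $w$. It is therefore the stabilization map
\[
S^{2d-1}\longrightarrow\Omega^\infty\Sigma^\infty S^{2d-1},\qquad d=\dim W .
\]
Localized at a prime $p$, this map is $(2dp-3)$-connected, by Serre \cite{Ser53} for odd $p$ and by Freudenthal for $p=2$. Every prime not dividing $n!$ is at least $n+1$, which completes the induction.
\end{proof}

\begin{rem}
The functor $X\mapsto\Sigma^\infty X^\diamond$ from finite free $\T$-complexes to $\mathcal{A}$ preserves pushouts and sends $S(V)$ to $eV$. So every $n$-tame functor has the form $\Psi(S(V))$ for an $n$-excisive functor $\Psi$ of such complexes, and no retract is needed.
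\end{rem}

\end{document}
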